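\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathcal A}
\newcommand{\Oo}{\mathcal O}
\newcommand{\ida}{\mathfrak a}
\newcommand{\db}{\bar\partial}
\newcommand{\stm}[1]{\par\medskip\noindent{\bf #1:}\ }
\newcommand{\pf}{\par\smallskip\noindent{\bf Proof:}\ }
\newcommand{\eop}{\ $\blacksquare$\par\medskip}
\renewcommand{\thesection}{\arabic{section}.}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Trianalytic subvarieties}
\centerline{\bf of singular hyperk\"ahler varieties.}

\bigskip\bigskip

{\bf 0. Introduction.}

\medskip

This paper deals with complex subvarieties of compact K\"ahler spaces
with symplectic singularities. The definitions, and the results which
we quote, are collected in the first section.

\medskip

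A hyperk\"ahler manifold $M$ carries a sphere of complex structures
$L=aI+bJ+cK$, with K\"ahler forms $\omega_L$. A closed subset of $M$ is
{\bf trianalytic} when it is complex analytic for all of them.
Verbitsky \cite{V1} proved that, for compact $M$, a subvariety
$N\subset (M,I)$ with $SU(2)$-invariant cohomology class is trianalytic.
Consequently, a generic $M$ has only trianalytic subvarieties.

He later showed that the normalization of a trianalytic subvariety is a
hyperk\"ahler manifold \cite{V2}. He also treated compact $N$ in a
non-compact $M$, replacing invariance of the class by constancy of
\[
   \deg_L N:=\langle[\omega_L]^{\dim N},[N]\rangle
\]
as a function of $L$ \cite{V3}. Soldatenkov and Verbitsky obtained a
version for certain hypercomplex manifolds in codimension at most two
\cite{SV1}, and restrictions on the subvarieties of a generic $M$
\cite{SV2}. In all these results the ambient space is smooth.

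\medskip

Let now $X$ be a compact K\"ahler space with symplectic singularities
\cite{Be}. Such spaces arise as moduli of sheaves, as contractions and
as finite quotients. Their moduli theory was developed by Bakker and
Lehn \cite{BL}. Each K\"ahler class on $X$ contains a metric which is
hyperk\"ahler outside the singular locus $\Sigma$. This metric is
incomplete when $\Sigma\neq\emptyset$, and in general $X$ is not an
orbifold.

The argument of \cite{V1}, which rests on Wirtinger's inequality, still
controls $N\setminus\Sigma$. It says nothing about the subvarieties
contained in $\Sigma$, nor about the way $N$ meets $\Sigma$. For
instance, it does not exclude that $N\cap\Sigma$ is a divisor of $N$
along which the symplectic form degenerates.

\medskip

We extend the theorem of \cite{V1} to all such $X$ and all their
subvarieties. By a theorem of Kaledin \cite{K}, $X$ is a finite union of
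smooth symplectic strata. We show that the metric restricts to a
hyperk\"ahler metric on each of them (Theorem 3.1). Our main result
(Theorem 5.1) is as follows.

\begin{quote}
Let $N\subset X$ be an irreducible closed analytic subset with
$\deg_IN=\deg_JN$. Then $N$ meets every stratum in a trianalytic subset.
The normalization of $N$ has symplectic singularities, and the induced
metric is its singular hyperk\"ahler metric.
\end{quote}

No further assumption is made on the singularities of $X$, and none on
its projectivity or Betti numbers. For smooth $X$ the hypothesis follows
from $SU(2)$-invariance of the class of $N$, and one recovers \cite{V1}.
If $X$ is a very general primitive symplectic variety, the conclusion
holds for all its subvarieties (Corollary 5.1).

We also describe what happens when the class is not invariant
(Proposition 5.1). For smooth $X$, the highest $SU(2)$-weight in the class
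of $N$ is exactly twice the generic codimension of $TN\cap J(TN)$ in
$TN$. The theorem of \cite{V1} is the case of weight zero.

\medskip

The main tool is a ring of formal power series which are holomorphic for
the complex structures infinitely close to $I$. Their coefficients are
harmonic, and turn out to be continuous across $\Sigma$. We show that
both $N$ and $\Sigma$ are cut out by such series, and this property
passes to $N\cap\Sigma$. The analysis uses the description of the metric
completion of $X\setminus\Sigma$ in the recent preprint of Guo, Song and
Sturm \cite{GSS}. For $L\neq\pm I$, the complex structure $L$ is
considered on each stratum separately. We neither use nor prove that
these structures glue to a complex space.


\section{Singular hyperk\"ahler varieties.}

On a hyperk\"ahler manifold $(M,g,I,J,K)$ we write $\omega=\omega_I$ and
$\Omega=\omega_J+i\omega_K$. Types of forms, analytic subsets and
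dimensions refer to $I$ unless we say otherwise. A subspace of a tangent
space is {\bf quaternionic} if it is preserved by $I$ and $J$.

Each tangent space has linear coordinates in which
\[
 \omega=\frac i2\sum(dz_j\wedge d\bar z_j+dw_j\wedge d\bar w_j),\qquad
 \Omega=\sum dz_j\wedge dw_j .
\]
Define $\kappa:\Lambda^{1,0}\to\Lambda^{0,1}$ by
$\kappa(\iota_v\Omega)=2\iota_v\omega$ for $v\in T^{1,0}$. Thus
$\kappa\,dz_j=-i\,d\bar w_j$ and $\kappa\,dw_j=i\,d\bar z_j$. The operator
$\kappa$ is parallel, and is a constant multiple of $J$. The map
$1+t\kappa$ takes $\Omega$ to the closed form
\[
   \Omega_t:=\Omega+2t\omega-t^2\bar\Omega .
\]

A $(2,0)$-form on a Hermitian space of dimension $d$ can be written as
$\sum_{j\leq d/2}\lambda_j\,dz_j\wedge dw_j$ in suitable unitary
coordinates, with $\lambda_j\geq0$. We call the $\lambda_j$ its
{\bf singular values}. The next lemma refines Wirtinger's inequality;
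compare \cite{V4}, \cite{GV}.

\stm{Lemma 1.1}
Let $W\subset T_xM$ be a complex subspace of dimension $d$, and let
$\lambda_j$ be the singular values of $\Omega|_W$. Then $\lambda_j\leq1$,
and $\dim(W\cap JW)$ is twice the number of $j$ with $\lambda_j=1$. For
$L=aI+bJ+cK$, $a^2+b^2+c^2=1$, one has
\[
 \omega_L^d|_W=a^{\epsilon}\prod_j
   \big(\lambda_j^2+(1-\lambda_j^2)a^2\big)\;\omega^d|_W ,
\]
where $\epsilon\in\{0,1\}$ is the parity of $d$.

\pf
The composition of $J$ with the orthogonal projection to $W$ multiplies
lengths in the $j$-th coordinate plane by $\lambda_j$. It kills the
remaining line if $d$ is odd. This gives the first two assertions.
The form $\omega_L|_W$ is the direct sum of its restrictions to these
subspaces. On the $j$-th plane,
$\omega_L^2=(a^2+(b^2+c^2)\lambda_j^2)\,\omega^2$, and on the remaining
line $\omega_L=a\omega$. \eop

\stm{Proposition 1.1} (\cite{V1}, \cite{V2})
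Let $M$ be a hyperk\"ahler manifold, not necessarily complete. A closed
analytic subset $N\subset(M,I)$ is trianalytic if and only if its tangent
spaces at smooth points are quaternionic. In this case the normalization
of $N$ is smooth, and is immersed in $M$ as a hyperk\"ahler submanifold.
\eop

(For $N$ of pure dimension $d$, analyticity with respect to $L$ at the
singular points follows from Shiffman's theorem \cite{Sh}, since these
points form a set of zero $(2d-1)$-dimensional measure.)

\stm{Definition 1.1} (\cite{Be})
A {\bf symplectic variety} is a connected normal complex space $X$ with a
closed non-degenerate holomorphic 2-form $\Omega$ on its smooth locus
$X^\circ$, such that $\Omega$ extends holomorphically to a resolution
$\pi:\tilde X\to X$.

\medskip

From now on $X$ is a compact K\"ahler symplectic variety of dimension
$2n$. We put $\Sigma=X\setminus X^\circ$, and $U^\circ=U\setminus\Sigma$
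for open $U\subset X$. Resolutions are chosen K\"ahler.

The singularities of $X$ are rational and Gorenstein \cite{Be}. All
holomorphic forms on $X^\circ$ extend to $\tilde X$ \cite{KS}. The Hodge
structure on $H^2(X)$ is pure, and the class of $\pi^*\Omega$ comes from
a unique class $[\Omega]\in H^2(X,\C)$ (\cite{BL}, Section 2).

The Hamiltonian field $v_f$ and the Poisson bracket are defined by
\[
 \iota_{v_f}\Omega=df,\qquad
 n\,df\wedge dh\wedge\Omega^{n-1}=\{f,h\}\,\Omega^n .
\]
By normality, both extend across $\Sigma$. Consider the chain
$X\supset\Sigma\supset{\rm Sing}\,\Sigma\supset\cdots$. The connected
components of the successive differences are the {\bf strata} of $X$.

\stm{Theorem 1.1} (\cite{K}; for complex spaces see \cite{BL}, Section 3)
Let $S$ be a stratum.

(i) Hamiltonian fields are tangent to $S$ and span $TS$. The bracket
therefore induces a symplectic form $\Omega_S$ on $S$. The boundary
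$\partial S=\bar S\setminus S$ is a union of strata of smaller dimension.

(ii) The normalization $\nu:Y\to\bar S$, with the form $\Omega_S$, is a
symplectic variety.

(iii) Each $x\in S$ has a neighbourhood $S'\times C$, with $x=(0,o)$,
where $S'=S'\times\{o\}$ is a Darboux ball in $S$, $C$ is a symplectic
variety, and $\Omega=\Omega_S+\Omega_C$. \eop

Part (iii) is Weinstein's splitting. In the analytic category it is
obtained by integrating Hamiltonian fields. We call $S'\times C$ a
{\bf product chart}, and denote its projection to $S'$ by $s$.

\stm{Lemma 1.2} (compare \cite{K})
Let $\tilde Y$ be a resolution of $Y$. There is a compact K\"ahler
manifold $Z$, with a map to $\tilde X$ and a surjection to $\tilde Y$
commuting over $X$, on which the pullbacks of $\Omega$ and $\Omega_S$
coincide. In particular, $\nu^*[\Omega]=[\Omega_S]$.

\pf
Take $\tilde X$ functorial, so that Hamiltonian flows lift to it. Let
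$Z_0$ be a component of $\pi^{-1}(\bar S)$ dominating $\bar S$, and $Z$ a
resolution of $Z_0$ which maps to $\tilde Y$. At a general point of
$Z_0$, the form $\pi^*\Omega-\pi^*\Omega_S$ is annihilated by the lifted
Hamiltonian fields, and these project onto $TS$. On a general fibre of
$Z\to\tilde Y$ this form is holomorphic and cohomologous to zero, hence
zero. So it vanishes. The last assertion holds because $H^2(Y,\C)$ injects
into $H^2(\tilde Y,\C)$, and the latter into $H^2(Z,\C)$. \eop

\stm{Theorem 1.2} (\cite{EGZ}, \cite{P}, \cite{ChC}, \cite{CGGN})
Let $\omega_0$ be a K\"ahler form on $X$. Its class contains a unique
closed positive current $\omega$ with bounded local potentials such that
$\omega^{2n}$ is a constant multiple of $(\Omega\wedge\bar\Omega)^n$. The
potentials are continuous on $X$. On $X^\circ$, the current $\omega$ is a
smooth Ricci-flat K\"ahler metric, for which every holomorphic form on
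$X^\circ$ is parallel. \eop

\stm{Definition 1.2}
The triple $(X,\omega,\Omega)$ is a {\bf compact hyperk\"ahler
variety}\footnote{The term has a different meaning in \cite{V2}.}
if all singular values of $\Omega$ are equal to 1. Equivalently, $\omega$
and $\Omega$ come from a hyperk\"ahler structure on $X^\circ$.

\medskip

This is only a normalization of $\Omega$. Indeed, the singular values of
the parallel form $\Omega$ are constant, and one can divide $\Omega$ by
$\lambda$ on the parallel subbundle belonging to the value $\lambda$.
So every $X$, with every K\"ahler class, underlies a compact hyperk\"ahler
variety. We fix such a structure. The classes $[\omega_L]\in H^2(X,\R)$ are
the corresponding combinations of $[\omega_0]$, ${\rm Re}[\Omega]$ and
${\rm Im}[\Omega]$.

We pull $\omega$ back by holomorphic maps, and restrict it to subspaces,
by means of its continuous potentials. On a compact K\"ahler manifold, the
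powers of such a pullback represent the powers of its class, and have no
mass on proper analytic subsets \cite{BT}. The pullback of a K\"ahler
class by a finite map is K\"ahler \cite{GK}.

\stm{Theorem 1.3} (\cite{GSS}, Corollary 1.2)
The metric completion of $(X^\circ,\omega)$, with its volume measure, is a
compact non-collapsed $RCD(0,4n)$ space, canonically homeomorphic to $X$.
\eop

The distance $d$, the balls $B_r(x)$ and the word ``Lipschitz'' will refer
to this metric on $X$. We need the following standard properties.

\begin{description}
\item[(M1)] Balls of radius $r$ have volume $O(r^{4n})$. The doubling and
Poincar\'e inequalities hold, and hence so does the weak Harnack
inequality for non-negative superharmonic functions.

\item[(M2)] Weakly harmonic functions of class $W^{1,2}_{loc}$ on open
subsets of $X$ are locally Lipschitz \cite{J}.

\item[(M3)] Let $h_1,\dots,h_{4n}$ be real harmonic functions near $x$.
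If the mean values of $|\langle dh_a,dh_b\rangle-\delta_{ab}|$ over
$B_r(x)$ tend to zero with $r$, then all tangent cones at $x$ are
isometric to $\R^{4n}$. This is the almost splitting theorem \cite{BPS};
the Hessian bound required there follows from Bochner's inequality.

\item[(M4)] There are Lipschitz functions $0\leq\chi_j\leq1$, compactly
supported in $X^\circ$, with $\chi_j\to1$ on $X^\circ$ and
$\|d\chi_j\|_{L^2}\to0$ (\cite{So}, Lemma 3.7).
\end{description}

We also use H\"ormander's theorem in the form given by Demailly \cite{De}.
Let $U\subset X$ be Stein, with $\omega=i\partial\db\varphi$ on $U$. Then
$U^\circ$ admits a complete K\"ahler metric, and its canonical bundle is
trivialized by the form $\Omega^n$ of constant length. Therefore each
$\db$-closed $(0,1)$-form $\theta$ on $U^\circ$ for which the right side
below is finite equals $\db f$, where
\[
  \int_{U^\circ}|f|^2e^{-\varphi}\leq
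  c_n\int_{U^\circ}|\theta|^2e^{-\varphi}. \tag{1.1}
\]
The constant depends only on $n$. In particular, it is unchanged when
$\omega$ and $\varphi$ are multiplied by the same positive number.


\section{Harmonic functions near the singular locus.}

\stm{Lemma 2.1}
A bounded smooth subharmonic function $f$ on $U^\circ$ belongs to
$W^{1,2}_{loc}(U)$ and is weakly subharmonic on $U$. A bounded harmonic
function on $U^\circ$ extends to a locally Lipschitz function on $U$.

\pf
We may assume $f\geq0$. For a Lipschitz function $\eta$ with compact
support in $U$, Caccioppoli's inequality gives
$\int(\eta\chi_j)^2|df|^2\leq4\int f^2|d(\eta\chi_j)|^2$. By (M4),
$f\in W^{1,2}_{loc}(U)$. For $\eta\geq0$, we may now pass to the limit in
$\int\langle df,d(\eta\chi_j)\rangle\leq0$. The second assertion follows
from the first and (M2). \eop

In particular, holomorphic functions are locally Lipschitz, and their
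Hamiltonian fields have locally bounded length. In a product chart, the
coordinate fields of $S'$ are Hamiltonian. This gives the first part of
the next statement; the second follows by letting $y\to o$.

\stm{Corollary 2.1}
In a small product chart, the forms $\omega|_{S'\times\{y\}}$, for $y$ a
smooth point of $C$, have uniformly bounded coefficients. The inclusion of
the Euclidean ball $S'$ into $(X,d)$ is Lipschitz. \eop

\stm{Lemma 2.2}
A harmonic function $f\in L^2(U^\circ)$ extends to a locally Lipschitz
function on $U$.

\pf
We may take $f$ real. We extend it across the strata in order of
decreasing dimension. Thus we work in a small product chart along a
stratum $S\subset\Sigma$, and assume that $f$ is locally Lipschitz and
weakly harmonic outside $S$.

Let $T_r$ be the $r$-neighbourhood of $S$ in this chart. The real dimension
of $S$ is at most $4n-4$. By Corollary 2.1 and (M1), $T_r$ has volume
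$O(r^4)$. Let $\beta_r$ be a function of the distance to $S$, equal to 0
on $T_r$ and to 1 outside $T_{2r}$, with $|d\beta_r|\leq1/r$. On a
slightly smaller chart, Caccioppoli's inequality bounds the $L^2$-norm of
$df$ on $T_{2r}\setminus T_r$ by $O(r^{-1})\|f\|_{L^2(T_{3r})}$. Hence
\[
  \int(|f|+|df|)\,|d\beta_r|=O\big(\|f\|_{L^2(T_{3r})}\big)
  \longrightarrow0. \tag{2.1}
\]

Let $\eta\geq0$ be a cutoff function in the smaller chart, smooth in the
coordinates of a local embedding. These coordinates are harmonic and
Lipschitz, so $d\eta$ and $\Delta\eta$ are bounded. For $R>0$ define $G$
by $G(0)=0$, $G'(u)=\max(-R,\min(u,R))$. Test the equation $\Delta f=0$
against $\beta_r\eta\,G'(f)$, and integrate by parts using (M4):
\[
 \int_{|f|<R}\beta_r\eta\,|df|^2=\int\beta_rG(f)\Delta\eta
 +\int G(f)\langle d\beta_r,d\eta\rangle
 -\int\eta\,G'(f)\langle df,d\beta_r\rangle .
\]
We have $0\leq G(f)\leq\min(f^2,R|f|)$. By (2.1), the last two terms tend
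to zero with $r$. The first is bounded independently of $r$ and $R$.
Therefore $df$ is square integrable near $S$. Truncating $f$ and using
(M4), we get $f\in W^{1,2}_{loc}$. By (2.1), $f$ is weakly harmonic across
$S$, and (M2) applies. \eop

The next proposition says that $X$ has no harmonic coordinates at a general
singular point. The first step of the proof is the argument used for
harmonic functions of linear growth in \cite{CCM}. The rest uses the peak
sections of Donaldson and Sun \cite{DS}; for polarized varieties, compare
\cite{Sz}.

\stm{Proposition 2.1}
Let $x$ be a smooth point of $\Sigma$, and $U$ a neighbourhood of $x$ in
$X$. There are no real Lipschitz harmonic functions $h_1,\dots,h_{4n}$ on
$U$ such that $|dh_1\wedge\dots\wedge dh_{4n}|$ is bounded away from zero
on $U^\circ$.

\pf
Suppose that they exist. We may assume that $U=S'\times C$ is a Stein
product chart, $\Sigma\cap U=S'$, and $\omega=i\partial\db\varphi$ on $U$.
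Identify $C$ with $s^{-1}(0)$, and put $m=\dim C\geq2$. We shall prove that
$C$ is smooth at $x$, which is a contradiction.

\smallskip
{\it Step 1. The tangent cones at $x$ are Euclidean.}
Let $h$ be a linear combination of the $h_a$. By Bochner's formula and
Lemma 2.1, $|dh|^2$ is weakly subharmonic on $U$. Let $\mu(r)$ be its
essential supremum on $B_r(x)$. This is a monotone function of $r$, so it
has a limit $\mu(0)$. Apply the weak Harnack inequality to
$\mu(Ar)-|dh|^2$, with $A$ a large constant. The infimum of this function
on $B_r(x)$ is $\mu(Ar)-\mu(r)$, which tends to zero. Hence the mean value
of $\big||dh|^2-\mu(0)\big|$ over $B_r(x)$ tends to zero.

By polarization, the matrix $\langle dh_a,dh_b\rangle$ converges in the
same sense to a constant matrix. The latter is non-degenerate by
assumption. After a linear change of the $h_a$, (M3) applies.

\smallskip
{\it Step 2. The limit of the product chart.}
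Take a sequence $r\to0$, so that $(X,d/r,x)$ converges to $(\R^{4n},0)$.
The map $s$ and the inclusion of $S'$ are Lipschitz. After passing to a
subsequence, their rescalings converge to a Lipschitz map
$s_\infty:\R^{4n}\to\C^{2n-m}$ and to a Lipschitz section of $s_\infty$.
The image $V$ of this section is the limit of $\Sigma$. It is closed, has
real codimension $2m\geq4$, and meets $s_\infty^{-1}(0)$ only at $0$.

Away from $V$ the metrics are smooth and Ricci-flat, so the convergence is
smooth there (\cite{CC}, Section 7). The complex structures subconverge to
a parallel one on the connected set $\R^{4n}\setminus V$. This identifies
$\R^{4n}$ with $\C^{2n}$. The map $s_\infty$ is Lipschitz and holomorphic
outside $V$, hence complex linear. Thus $V$ is a Lipschitz graph, and its
complement is simply connected. Away from $x$, the rescaled slices $C$
converge smoothly to $\ker s_\infty\setminus\{0\}$. Choose unitary
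coordinates $w_a$ on $\C^{2n}$ in which $\ker s_\infty$ is the coordinate
subspace of $w_1,\dots,w_m$.

\smallskip
{\it Step 3. Holomorphic coordinates on $C$.}
Give the trivial line bundle on $U$ the metric $e^{-\varphi/r^2}$. Its
curvature is the rescaled K\"ahler form. Since $\C^{2n}\setminus V$ is
simply connected, the Chern connections converge there, in suitable unitary
gauges, to that of the metric $e^{-|w|^2/2}$.

Multiply the sections $1,w_1,\dots,w_m$ of the limit bundle by a cutoff
function compactly supported in $\C^{2n}\setminus V$. Their $\db$ can be
made arbitrarily small in $L^2$, because the weight is Gaussian and $V$ has
codimension at least four. Transplant them to $U^\circ$ and correct them by
(1.1). Along a diagonal sequence, we obtain holomorphic functions
$\sigma_0,\dots,\sigma_m$ on $U^\circ$, hence on $U$. In the chosen gauges
they converge to $1,w_1,\dots,w_m$, smoothly on compact subsets of
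$\C^{2n}\setminus V$.

Put $D_\rho=C\cap B_{\rho r}(x)$, and let $r$ be small. Then $\sigma_0$ has
no zeros on $\overline{D_1}\setminus D_{1/4}$. Its zero set in $D_1$ is a
compact analytic set of pure dimension $m-1>0$ in a Stein space, so it is
empty. The holomorphic map
\[
   \Phi=(\sigma_1/\sigma_0,\dots,\sigma_m/\sigma_0):\ D_1\longrightarrow\C^m
\]
is smoothly close to $(w_1,\dots,w_m)$ on
$\overline{D_1}\setminus D_{1/4}$. By the maximum principle, $|\Phi|<1/3$
on $D_{1/4}$.Therefore $\Phi$ is proper, hence finite, over the ball of radius $3/4$.
A point of norm $1/2$ has one preimage, and $\Phi$ is unramified there.
A finite map of degree one onto a ball is an isomorphism. Since
$|\Phi(x)|<1/3$, the space $C$ is smooth at $x$. \eop


\section{The metric on the strata.}

\stm{Theorem 3.1}
Let $S$ be a stratum of a compact hyperk\"ahler variety, and
$\nu:Y\to\bar S$ the normalization. Then $(Y,\nu^*\omega,\Omega_S)$ is a
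compact hyperk\"ahler variety. In particular, $\omega_S:=\omega|_S$ is
smooth, and $(S,\omega_S,\Omega_S)$ is a hyperk\"ahler manifold.

\medskip

We prove this by comparing a pointwise inequality with a cohomological
equality. On a holomorphic symplectic manifold of dimension $2k$, write a
$(1,1)$-form as $\eta=i\sum dz_a\wedge\eta_a$, with $z_a$ holomorphic and
$\eta_a$ of type $(0,1)$. Put
$\Pi(\eta)=\sum_{a,b}\{z_a,z_b\}\,\eta_a\wedge\eta_b$. Then
\[
   k\,\eta^2\wedge\Omega^{k-1}=\Omega^k\wedge\Pi(\eta), \tag{3.1}
\]
so that $\Pi(\eta)$ depends only on $\eta$. Suppose that $\eta$ is positive
definite, and $\Omega=\sum\lambda_j\,dz_j\wedge dw_j$ in $\eta$-unitary
coordinates. Then
\[
   2\Pi(\eta)=\sum\lambda_j^{-1}\,d\bar z_j\wedge d\bar w_j . \tag{3.2}
\]
In particular, $2\Pi(\omega)=\bar\Omega$ on $X^\circ$.

In a local embedding of $X$ with coordinates $z_a$, we have
$\omega_0=i\partial\db\rho$ with $\rho$ smooth. Hence $\Pi(\omega_0)$ is the
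restriction of the smooth $\db$-closed form
\[
 \sum\{z_a,z_b\}\;\db\frac{\partial\rho}{\partial z_a}\wedge
 \db\frac{\partial\rho}{\partial z_b},
\]
where the brackets are extended holomorphically to the ambient space. By
Theorem 1.1 (i), the restriction of this form to $S$ is
$\Pi(\omega_0|_S)$, computed with $\Omega_S$. So the local expressions glue
to smooth forms on $\tilde X$ and on $\tilde Y$. We denote both by
$\Pi(\omega_0)$.

\stm{Lemma 3.1}
The forms $2\Pi(\omega_0)$ and $\bar\Omega_S$ have the same class in
$H^{0,2}(\tilde Y)$.

\pf
By Lemma 1.2 and the injectivity of $H^{0,2}(\tilde Y)\to H^{0,2}(Z)$, it
is enough to show that $2\Pi(\omega_0)-\bar\Omega$ is $\db$-exact on
$\tilde X$. Represent its class by $\bar\sigma$, where $\sigma$ is a
holomorphic 2-form. By Theorem 1.2, $\sigma$ is parallel on $X^\circ$.
Hence there is a parallel $(2n-2,0)$-form $\tau$ on $X^\circ$ such that
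$\bar\sigma\wedge\Omega^n\wedge\bar\tau=|\sigma|^2\omega^{2n}$. The form
$\tau$ extends to a closed holomorphic form on $\tilde X$. By (3.1),
\[
 \int|\sigma|^2\omega^{2n}
 =\int\big(2\Pi(\omega_0)-\bar\Omega\big)\wedge\Omega^n\wedge\bar\tau
 =2n\int(\omega_0^2-\omega^2)\wedge\Omega^{n-1}\wedge\bar\tau=0 .
\]
So $\sigma=0$. \eop

\stm{Proof of Theorem 3.1}
Let $\dim S=2k>0$. In a product chart, put
$\omega_y=\omega|_{S'\times\{y\}}$ for smooth points $y\in C$. Since the
potential is continuous, $\omega_y\to\omega_S$ weakly as $y\to o$. By
Corollary 2.1, $\omega_S$ has locally bounded coefficients. Its powers can
therefore be computed pointwise, as one sees by mollifying.

The restriction of $\Omega$ to $S'\times\{y\}$ is $\Omega_S$. By Lemma 1.1,
for constant real vectors $v,w$ on $S'$,
\[
   2|\Omega_S(v,w)|\leq\omega_y(v,Iv)+\omega_y(w,Iw).
\]
These inequalities pass to the limit. Thus, almost everywhere, $\omega_S$
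is positive definite and the singular values of $\Omega_S$ satisfy
$0<\lambda_j\leq1$. By (3.1) and (3.2),
\[
 2k\,\omega_S^2\wedge(\Omega_S\wedge\bar\Omega_S)^{k-1}
 =\Big(\frac1k\sum_j\lambda_j^{-2}\Big)(\Omega_S\wedge\bar\Omega_S)^k .
\]
The integral of the left side does not change if $\omega_S$ is replaced by
$\omega_0$. By (3.1) and Lemma 3.1, it equals
$\int(\Omega_S\wedge\bar\Omega_S)^k$. Hence all $\lambda_j$ are equal to 1
almost everywhere.

It follows that $(\nu^*\omega)^{2k}$ is a constant multiple of
$(\Omega_S\wedge\bar\Omega_S)^k$. The current $\nu^*\omega$ has bounded
potentials and lies in a K\"ahler class, so it is the current given by
Theorem 1.2 for $Y$. It is therefore smooth on $Y^\circ$, and
$\lambda_j=1$ there by continuity. \eop


\section{Twistor series.}

In this section we determine how a trianalytic subset of $X^\circ$ can
approach the singular locus. The result is local.

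\stm{Theorem 4.1}
Let $U\subset X$ be open, and $N\subset U$ a closed analytic subset with no
irreducible component in $\Sigma$. Assume that $N\cap U^\circ$ is
trianalytic. Let $b$ be a point at which the reduced germ $B$ of
$N\cap\Sigma$ is smooth and is contained in a stratum $S$. Then $T_bB$ is a
quaternionic subspace of $T_bS$.

\medskip

Fix $b\in X$, and put $\Oo=\Oo_{X,b}$. We consider series
$f=\sum_{k\geq0}f_kt^k$ in which each $f_k$ is a germ at $b$ of a smooth
function on $X^\circ$. Its domain of definition may depend on $k$.

\stm{Definition 4.1}
Such a series is a {\bf twistor series} if $\db f=t\,\kappa\,\partial f$,
that is, if $\db f_0=0$ and $\db f_{k+1}=\kappa\,\partial f_k$ for all $k$.

\medskip

This is the Cauchy--Riemann equation of the twistor family, expanded at
$I$. From
\[
   df\wedge\Omega_t^n=(\db f-t\kappa\,\partial f)\wedge\Omega_t^n, \tag{4.1}
\]
one sees that it is equivalent to $df\wedge\Omega_t^n=0$. Twistor series
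form a $t$-adically complete ring $\A$. By normality, $f_0\in\Oo$. If
$f_0=0$, then $f/t\in\A$.

\stm{Lemma 4.1}
Every element of $\Oo$ is the constant term of a twistor series. The
coefficients of any twistor series are harmonic, and extend to germs of
Lipschitz functions on $X$.

\pf
Let $f_0,\dots,f_k$ be Lipschitz harmonic germs which satisfy the equations
up to this order. Apply (4.1) to $\sum_{j\leq k}f_jt^j$. We find that
$\kappa\,\partial f_k\wedge\Omega_t^n$ is closed. Its constant term shows
that $\kappa\,\partial f_k$ is $\db$-closed. This form is bounded, so (1.1)
gives a solution $f_{k+1}\in L^2$ of $\db f_{k+1}=\kappa\,\partial f_k$ on a
small Stein neighbourhood.

For any function $h$ one has $\db^*\kappa\,\partial h=0$. Indeed, up to a
constant this is the contraction of the symmetric tensor
$\nabla^{1,0}\partial h$ with the skew tensor $\Omega^{-1}$. So $f_{k+1}$ is
harmonic, and it is Lipschitz by Lemma 2.2. This extends any $f_0\in\Oo$ to
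a twistor series with Lipschitz harmonic coefficients.

Given an arbitrary $f\in\A$, subtract such an extension of $f_0$, divide by
$t$, and repeat. \eop

Twistor series can therefore be restricted to arbitrary subsets of $X$. For
a germ $Z$ of an analytic subset at $b$, let $\ida(Z)\subset\A$ be the ideal
of series all of whose coefficients vanish on $Z$. Let $\ida_0(Z)\subset\Oo$
be the ideal of their constant terms.

\stm{Definition 4.2}
The germ $Z$ is {\bf horizontal} if it is the zero set of $\ida_0(Z)$.

\medskip

An intersection of two horizontal germs is horizontal. Hence Theorem 4.1
follows from the next three propositions.

\stm{Proposition 4.1}
The germ of $\Sigma$ is horizontal.

\pf
For $f^1,\dots,f^{2n}\in\A$ we have $df^a=(1+t\kappa)\partial f^a$.
Therefore
\[
   df^1\wedge\dots\wedge df^{2n}=p\,\Omega_t^n
\]
for some series $p$. Differentiating, we get $dp\wedge\Omega_t^n=0$, so
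$p\in\A$. Let the $f^a_0$ run through the $2n$-tuples of coordinates of a
local embedding. The corresponding functions $p_0$ have no common zero in
$X^\circ$. It remains to show that every $p_m$ vanishes on $\Sigma$.

Work on a neighbourhood where the coefficients of order at most $m$ are
defined and Lipschitz. Suppose that $p_m(x)\neq0$ at some $x\in\Sigma$. By
continuity, we may take for $x$ a smooth point of $\Sigma$. Decreasing $m$,
we may assume that $p_j(x)=0$ for $j<m$. Regard $t$ as a small positive
number, and put $\zeta^a=\sum_{j\leq m}f_j^at^j$. These are Lipschitz
harmonic functions, and
\[
 d\zeta^1\wedge\dots\wedge d\zeta^{2n}
 =\Big(\sum_{j\leq m}p_jt^j\Big)\Omega_t^n+O(t^{m+1})
\]
uniformly near $x$. Choose first $t$, and then a neighbourhood $U$ of $x$,
sufficiently small. Then $t^{-m}d\zeta^1\wedge\dots\wedge d\zeta^{2n}$ is
uniformly close to $p_m(x)\Omega^n$ on $U^\circ$. Its product with its
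conjugate is bounded away from zero. The real and imaginary parts of the
$\zeta^a$ now contradict Proposition 2.1. \eop

\stm{Proposition 4.2}
Under the assumptions of Theorem 4.1, the germ of $N$ is horizontal.

\pf
Let $f\in\A$, and suppose that $f_0,\dots,f_{k-1}$ vanish on $N$. At a
smooth point of $N\cap X^\circ$, the form $\partial f_{k-1}$ annihilates
$TN$. Since $TN$ is quaternionic, so does
$\db f_k=\kappa\,\partial f_{k-1}$. Thus $f_k|_N$ is bounded, and is
holomorphic outside a nowhere dense analytic subset. It therefore belongs to
the normalization $\tilde\Oo_N$ of $\Oo_{N,b}$, which is a finite
$\Oo$-module.

Let $M_k\subset\tilde\Oo_N$ be the set of all $f_k|_N$ obtained in this way.
By Lemma 4.1 it is an $\Oo$-submodule. Multiplication by $t$ shows that
$M_k\subset M_{k+1}$. So there is an $l$ with $M_k=M_l$ for all $k\geq l$.
Choose series $e_1=t^l,e_2,\dots,e_r\in\A$ which vanish on $N$ modulo $t^l$,
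and whose $l$-th coefficients generate $M_l$.

Suppose that $f\in\A$ vanishes on $N$ modulo $t^k$, with $k>l$. Subtracting
an $\A$-linear combination of the $t^{k-l}e_j$, we can make it vanish on $N$
modulo $t^{k+1}$. Repeating this and using completeness, we find
$a_j\in\A$ such that $f=t\sum a_je_j$ on $N$.

Now let $u_0\in\Oo$ vanish on $N$, and extend it to $u\in\A$. The preceding
remark applies to $ue_i$, and gives
\[
   ue_i=t\sum_ja_{ij}e_j\quad\hbox{on }N .
\]
Hence $\det(u\delta_{ij}-ta_{ij})\cdot e_1$ vanishes on $N$. Since
$e_1=t^l$, the determinant belongs to $\ida(N)$. Its constant term is
$u_0^r$. Thus the radical of $\ida_0(N)$ is the ideal of $N$. \eop

\stm{Proposition 4.3}
Let $B$ be a smooth horizontal germ contained in a stratum $S$. Then $T_bB$
is quaternionic in $T_bS$.

\pf
We show first that every $u\in\A$ satisfies
\[
   \db(u_1|_S)=\kappa_S\,d(u_0|_S), \tag{4.2}
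\]
where $\kappa_S$ belongs to the hyperk\"ahler structure of Theorem 3.1. Write
$\omega=i\partial\db\varphi$ and $v=v_{u_0}$. On $X^\circ$ we have
$\kappa\,du_0=2\iota_v\omega=2i\,\db(v\varphi)$. So $u_1-2i\,v\varphi$
belongs to $\Oo$, and $v\varphi$ extends to a continuous function $\psi$ on a
neighbourhood of $b$. The local holomorphic flow $F_\tau$ of $v$ preserves
the strata. The identity
\[
 \varphi(F_\tau y)-\varphi(y)
 =2\,{\rm Re}\int_0^1\tau\,\psi(F_{\xi\tau}y)\,d\xi
\]
holds for $y\in X^\circ$, and by continuity for $y\in S$. Hence
$\psi|_S=v(\varphi|_S)$. The function $\varphi|_S$ is a smooth potential of
$\omega_S$, and $v|_S$ is the Hamiltonian field of $u_0|_S$. This proves
(4.2), and shows that $u_1|_S$ is smooth.

Choose a tuple $w$ of twistor series whose constant terms $w_0$ restrict to
coordinates on $B$ centred at $b$. Substitution of $w$, by Taylor's formula,
makes $\A/\ida(B)$ an algebra over $\Oo_{B,b}[[t]]$. Modulo $t$ this algebra
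is $\Oo/\ida_0(B)$, which is finite over $\Oo_{B,b}$ because $B$ is
horizontal. It is $t$-adically separated, since it consists of series with
continuous coefficients on $B$. Therefore it is a finite module over the
complete ring $\Oo_{B,b}[[t]]$.

Let $u_0\in\Oo$ vanish on $B$, and extend it to $u\in\A$. By finiteness, $u$
satisfies a monic equation
\[
   \sum_{i,j}P_{ij}(w)\,u^it^j=0\quad\hbox{on }B,\qquad P_{ij}\in\Oo_{B,b}.
\]
Let $e$ be the least value of $i+j$ for which $P_{ij}\neq0$. On $B$ we have
$u=tu_1+O(t^2)$. The coefficient of $t^e$ is therefore the equation
\[
   \sum_{i+j=e}P_{ij}(w_0)\,u_1^i=0\quad\hbox{on }B .
\]
A continuous root of a non-zero polynomial with holomorphic coefficients is
holomorphic on a dense open set. Since $u_1|_B$ is smooth, it is holomorphic.
By (4.2), $\kappa_S\,du_0$ annihilates $T_bB$.

The real and imaginary parts of the forms $du_0$ span the conormal space of
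$B$ in $S$. As $\kappa_S$ is a multiple of $J$, this space is $J$-invariant,
and so is $T_bB$. \eop

This finishes the proof of Theorem 4.1.


\section{Subvarieties of constant degree.}

Let $(X,\omega,\Omega)$ be a compact hyperk\"ahler variety. By Theorem 3.1,
its strata are hyperk\"ahler manifolds.

\stm{Definition 5.1}
A closed analytic subset $N\subset X$ is {\bf trianalytic} if $N\cap S$ is
trianalytic in $S$ for every stratum $S$.

\medskip

For irreducible $N$ of dimension $d$, we put
$\deg_LN=\langle[\omega_L]^d,[N]\rangle$. Exactly one stratum contains a
dense open subset of $N$. We call it the {\bf generic stratum} of $N$.

\stm{Theorem 5.1}
Let $N$ be an irreducible closed analytic subset of a compact hyperk\"ahler
variety $X$. The following conditions are equivalent.

(i) $\deg_IN=\deg_JN$.

(ii) $\deg_LN$ does not depend on $L$.

(iii) $N$ is trianalytic.

\noindent
If they hold, the part of $N$ outside its generic stratum has codimension at
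least two in $N$. Moreover, the normalization of $N$, with the pullbacks of
$\omega$ and of the symplectic form of that stratum, is a compact
hyperk\"ahler variety.

\medskip

For smooth $X$, the group $SU(2)$ acts on cohomology by ring automorphisms
and permutes the classes $[\omega_L]$ transitively. So an invariant class
satisfies (ii).

A compact K\"ahler symplectic variety is {\bf primitive} if $H^1(X,\Oo_X)=0$
and $\Omega$ spans the space of holomorphic 2-forms on $X^\circ$.

\stm{Corollary 5.1}
Let $X$ be a primitive symplectic variety. There is a countable union of
proper analytic subsets in the base of its locally trivial Kuranishi family,
outside which every fibre $X'$ has the following property. All irreducible
closed analytic subsets of $X'$ are trianalytic, for every choice of
K\"ahler class. They have even dimension, and their normalizations are
symplectic varieties. In particular, these normalizations have rational
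singularities and trivial canonical sheaf.

\pf
We use three facts from \cite{BL}. The fibres are primitive symplectic
varieties. The space $H=H^2(X,\Q)$ carries a quadratic form $q$ of signature
$(3,b_2-3)$, such that $\int\alpha^{2n}$ is a non-zero multiple of
$q(\alpha)^n$. The period map is a local isomorphism from the base to the
quadric $q=0$ in $\mathbb P(H_\C)$.

For a rational homogeneous polynomial $F$ on $H$, let $E_F$ be the set of
points $[\sigma]$ of the quadric such that $dF_\beta(\sigma)=0$ for all
$\beta\in\sigma^\perp$. This is an algebraic subset. Suppose that it is the
whole quadric. When $q(\beta)\neq0$, the space $\beta^\perp$ is spanned by
isotropic vectors, so $dF_\beta$ is proportional to $dq_\beta$. By
homogeneity, $F$ is then a multiple of a power of $q$. Remove from the base
the preimages of all proper subsets $E_F$.

Let $X'$ be a remaining fibre, and $N\subset X'$ an irreducible subvariety of
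dimension $d$. Put $F(\alpha)=\langle\alpha^d,[N]\rangle$. The period
$[\sigma]$ of $X'$ lies in $E_F$ for reasons of type, since
$\sigma^\perp=H^{2,0}\oplus H^{1,1}$. So $F$ is a multiple of a power of $q$.
The number $q([\omega_L])$ is independent of $L$, because
$\int\omega_L^{2n}$ is. Hence Theorem 5.1 applies. \eop

We turn to the proof of Theorem 5.1. Let $N$ be irreducible, with generic
stratum $S$. Define its {\bf defect} by
\[
   \delta(N)=\max_x\ \dim\big(T_xN/(T_xN\cap JT_xN)\big),
\]
where $x$ runs through the smooth points of $N\cap S$.

\stm{Proposition 5.1}
For $L=aI+bJ+cK$, the number $\deg_LN$ is a polynomial in $a$ with
non-negative coefficients, of degree exactly $\delta(N)$. If $X$ is smooth,
the highest $SU(2)$-weight\footnote{The irreducible representation of
dimension $m+1$ has weight $m$.} which occurs in the class of $N$ is
$2\delta(N)$.

\pf
Let $d=\dim N$. Pass to a resolution of $N$ which maps to $\tilde Y$. By
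Lemma 1.2, and since $\omega$ has bounded potentials, $\deg_LN$ is the
integral of $\omega_L^d$ over the smooth part of $N\cap S$. By Theorem 3.1
we may apply Lemma 1.1 on $S$:
\[
 \deg_LN=a^\epsilon\int\prod_j
   \big(\lambda_j^2+(1-\lambda_j^2)a^2\big)\,\omega^d .
\]
At each point $x$, the integrand together with the factor $a^\epsilon$ is a
polynomial with non-negative coefficients. Its degree is
$d-\dim(T_xN\cap JT_xN)$. The maximal degree is attained on an open set.
This proves the first assertion.

Let $X$ be smooth. The tangent polyvector of $N$ is the product of the
$SU(2)$-invariant polyvector of $TN\cap J(TN)$ and a polyvector of degree at
most $2\delta(N)$. The complexified tangent space is a sum of representations
of weight one. Hence harmonic forms of weight greater than $2\delta(N)$
vanish on $N$, and such weights do not occur in its class.

Conversely, the map which sends a homology class to its degree function on
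the sphere is equivariant. A polynomial in $a$ of degree $\delta(N)$ has a
non-zero component in the spherical harmonics of that degree. These form the
representation of weight $2\delta(N)$. \eop

Say that a closed analytic set has {\bf constant degree} if each of its
irreducible components satisfies (ii). Comparing $a=0$ with $a=1$ in
Proposition 5.1, and using Proposition 1.1, we obtain the following.

\stm{Lemma 5.1}
Let $N$ be irreducible, with generic stratum $S$. Each of the conditions (i)
and (ii) holds if and only if $N\cap S$ is trianalytic. In this case $\dim N$
is even. \eop

In particular, (iii) implies (i) and (ii), and the closure of every stratum
has constant degree. The passage to the smaller strata is provided by the
next lemma.

\stm{Lemma 5.2}
Let $N$ be irreducible of constant degree, with generic stratum $S$. Then
$N\cap\partial S$ has constant degree.

\pf
Consider the compact hyperk\"ahler variety $Y$ of Theorem 3.1. The map $\nu$
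is finite and respects the classes $[\omega_L]$. So an irreducible subset of
$Y$ has constant degree if and only if its image does. Let $N'$ be the closure
of $N\cap S$ in $Y$, and put $E=\nu^{-1}(\partial S)$. Then $N'$ has constant
degree, $E$ contains ${\rm Sing}\,Y$, and $N\cap\partial S=\nu(N'\cap E)$.

The local Hamiltonian flows of $X$ lift to $Y$ and preserve each irreducible
component of $E$. The image of such a component is invariant under these
flows. By Theorem 1.1 (i), it is the closure of its generic stratum. Hence $E$
has constant degree. By Lemma 5.1, both $N'\cap Y^\circ$ and $E\cap Y^\circ$
are trianalytic.

Let $B$ be an irreducible component of $N'\cap E$. If $B$ meets $Y^\circ$,
its general tangent space is quaternionic, because $N'\cap E\cap Y^\circ$ is
trianalytic. Otherwise $B$ is a component of $N'\cap{\rm Sing}\,Y$. Then
Theorem 4.1, applied to $Y$, shows that its general tangent space is
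quaternionic in its generic stratum. In both cases $\delta(B)=0$, so $B$ has
constant degree. \eop

\stm{Proof of Theorem 5.1}
Let $X_j$ be the union of the strata of dimension at most $j$. We claim that
$N\cap X_j$ has constant degree whenever $N$ does. We may assume that $N$ is
irreducible, with generic stratum $S$. If $\dim S\leq j$, then $N\cap X_j=N$.
Otherwise $N\cap X_j=(N\cap\partial S)\cap X_j$, and the claim follows from
Lemma 5.2 by induction on $\dim N$.

Any stratum $S_1$ of dimension $j$ is open in $X_j$. It is therefore the
generic stratum of each component of $N\cap X_j$ which meets it. By Lemma 5.1,
$N\cap S_1$ is trianalytic. Thus (ii) implies (iii), and the three conditions
are equivalent.

Assume that they hold, and keep the notation of Lemma 5.2. The variety $N$ and
the components of $N\cap\partial S$ have even dimension. So $N\cap\partial S$
has codimension at least two in $N$.

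Let $\hat N$ be the normalization of $N$; it is also that of $N'$. By
Proposition 1.1, the part of $\hat N$ over $S$ is a manifold on which $\omega$
and $\Omega_S$ induce a hyperk\"ahler structure. Its complement has
codimension at least two. Hence the pullback of $\Omega_S$ extends to the
smooth locus of $\hat N$. It is non-degenerate there, since its degeneracy
locus would be a divisor. It also extends to any resolution of $\hat N$ which
maps to $\tilde Y$. Therefore $\hat N$ is a symplectic variety.

Finally, the pullback of $\omega$ has bounded potentials, lies in a K\"ahler
class, and satisfies the equation of Theorem 1.2 over $S$. It has no
Monge--Amp\`ere mass on the complement. By uniqueness, it is the Ricci-flat
metric of $\hat N$. The singular values of the symplectic form are equal to 1
over $S$, hence on the whole smooth locus. So $\hat N$ is a compact
hyperk\"ahler variety. \eop

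\end{document}
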